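\documentclass[10pt,letterpaper,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\allowdisplaybreaks[1]
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\eqtri}{\triangleq}
\newcommand{\eps}{\varepsilon}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}

\title{Exact Asymptotics of the Conditional Smooth R\'enyi Entropy
and of Guessing Allowing Errors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kuzuoka's conditional smooth R\'enyi entropy governs guessing and source
coding when side-information is available and errors are allowed. Its
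growth has been known to first order for mixtures of i.i.d.~sources, and
within $O(\sqrt n)$ for i.i.d.~sources. We determine the second- and
third-order terms for finite mixtures on countable alphabets and, under
a nonlattice condition, the constant term. We do the same for the optimal
$\rho$-th guessing moment. Under that condition, the ratio of the moment
to its entropy upper bound tends to $\rho^\rho/(1+\rho)^{1+\rho}$,
independently of the source and of the error probability. We also give a
one-shot converse that does not involve the alphabet size and has the
best possible leading constant.
\end{abstract}

\begin{IEEEkeywords}
conditional smooth R\'enyi entropy, guessing, local limit theorem,
mixed sources, side information, source coding
\end{IEEEkeywords}

\section{Introduction}
Suppose that a guesser observes $Y$ and then tests candidate values of
$X$ one at a time. The number of tests was studied by Massey
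\cite{Massey}, and Arikan \cite{Arikan} bounded its $\rho$-th moment in
terms of the conditional R\'enyi entropy of order $\alpha=1/(1+\rho)$.
Kuzuoka \cite{Kuzuoka} allowed the guesser to give up with probability at
most $\eps$. He introduced a conditional smooth R\'enyi entropy
$H_\alpha^\eps(X|Y)$ and proved that the least moment $C_\rho^\eps(X|Y)$
satisfies
\begin{align}
(1+\log|\cX|)^{-\rho}\exp\{\rho H_\alpha^\eps(X|Y)\}
\le C_\rho^\eps(X|Y)\le \exp\{\rho H_\alpha^\eps(X|Y)\}.
\label{eq:kuz}
\end{align}
For a mixture of i.i.d.~sources with distinct conditional entropies, he
showed that the growth rate of $H_\alpha^\eps(X^n|Y^n)$ is the conditional
entropy of one component, selected by $\eps$.

For a single i.i.d.~source, Sakai and Tan \cite[Theorem 2]{SakaiTan}
sharpened this to
\begin{align}
H_\alpha^\eps(X^n|Y^n)=nH(X|Y)+O(\sqrt n).
\label{eq:st}
\end{align}
They identified the $\sqrt n$ and $\log n$ terms only in the absence of
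side-information. To our knowledge \eqref{eq:st} is the best expansion
available, and it is the one used in the recent work of Saito and Joudeh
\cite{SaitoJoudeh}. There is a second obstacle in the guessing problem:
at blocklength $n$, the two sides of \eqref{eq:kuz} differ by a factor of
order $n^\rho$. In this paper we close both gaps.

\subsection{Contributions}
First we expand the entropy. Consider an i.i.d.~source, and let $V$ be
the variance of $-\log P_{X|Y}(X|Y)$ and $z=\Phi^{-1}(1-\eps)$, where
$\Phi$ is the standard normal distribution function. Under a third-moment
condition and a nonlattice condition, we show that
\begin{align}
H_\alpha^\eps(X^n|Y^n)=nH(X|Y)+z\sqrt{nV}-\frac{\log n}{2(1-\alpha)}+c+o(1)
\end{align}
with an explicit constant $c$. Theorem \ref{thm:const} proves such an
expansion for finite mixtures, whose components may have equal
conditional entropies. Theorem \ref{thm:third} gives the expansion up to
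$O(1)$ without the nonlattice condition. In that generality the
coefficient of $\log n$ can be different, and it can depend on $\eps$.

Next we turn to guessing. Theorem \ref{thm:oneshot} replaces
$\log|\cX|$ in \eqref{eq:kuz} by $\rho^{-1}\log(1/\delta)$, at the price
of a slack $\delta$ in the smoothing parameter, and shows that the
coefficient $\rho^{-1}$ is optimal. Theorem \ref{thm:guess} shows that,
for the mixtures above, the upper bound in \eqref{eq:kuz} is tight within
a constant factor. In the nonlattice case this factor tends to
$\rho^\rho/(1+\rho)^{1+\rho}$.

Finally, for source coding with common side-information, we obtain the
constant term of the optimal fixed-length code (Theorem \ref{thm:fixed})
and the third-order expansion of the optimal exponential moment of the
codeword length (Corollary \ref{cor:campbell}).

\subsection{Related Work}
Smooth R\'enyi entropies go back to Renner and Wolf \cite{RennerWolf}, and
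Koga \cite{Koga} found the optimal smoothing in the unconditional case.
Sason and Verd\'u \cite{SasonVerdu} tightened Arikan's bounds for
error-free guessing. Sakai and Tan \cite{SakaiTan} extended the one-shot
theory of guessing with errors to countable alphabets. Their third-order
expansion without side-information is the case of Theorem \ref{thm:third}
with one component and $|\cY|=1$.

For fixed-length coding without side-information, the constant term is
due to Strassen \cite{Strassen}. Gavalakis and Kontoyiannis \cite{GK}
obtained the third-order term with common side-information for
i.i.d.~sources on finite alphabets. Hayashi \cite{Hayashi} gave
constant-order upper and lower bounds, in general not matching, for
several tasks including coding with side-information. Equation
\eqref{eq:a} below is of the form found by Nomura and Han
\cite{NomuraHan} for the second-order rates of mixed sources.

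Our proofs borrow several ideas. The use of H\"older's inequality is
Arikan's \cite{Arikan}; we change the weights. Cutting off a random
variable at a quantile is a device of \cite{KPV} and \cite{SakaiTan}.
Lemma \ref{lem:BE} follows the counting arguments of \cite{GK} and
\cite[Lemma 47]{PPV}. Lemma \ref{lem:llt} adapts the classical Fourier
proof of the local limit theorem \cite{Stone}. The main new step is to
carry out the optimization over the smoothing, which couples all values
of $Y^n$, using the local behavior of the information density given $Y^n$.

\subsection{Paper Organization}
Section \ref{sec:entropy} states the results on the entropy. Sections
\ref{sec:guess} and \ref{sec:coding} treat guessing and source coding, and
Section \ref{sec:concl} lists the cases left open. The proofs are in the
appendices.

\section{Conditional Smooth R\'enyi Entropy}\label{sec:entropy}
The alphabets $\cX$ and $\cY$ are finite or countably infinite, and
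logarithms are natural. Throughout, $\rho>0$ and
\[
\alpha=\frac1{1+\rho},\qquad \beta\eqtri1-\alpha=\frac{\rho}{1+\rho}.
\]
For $\eps\in[0,1)$, let $\cB^\eps(P_{XY})$ consist of the functions $Q$
with $0\le Q\le P_{XY}$ and total mass at least $1-\eps$. Kuzuoka's
entropy is
\begin{align}
H_\alpha^\eps(X|Y)\eqtri\frac1\rho\log r^\eps(X|Y),\qquad
r^\eps(X|Y)\eqtri\inf_{Q\in\cB^\eps(P_{XY})}r(Q),\qquad
r(Q)\eqtri\sum_y\Big[\sum_xQ(x,y)^\alpha\Big]^{1/\alpha}.
\end{align}

We consider the mixture
\begin{align}
P_{X^nY^n}=\sum_{k=1}^mp_kP_k^n,
\label{eq:mix}
\end{align}
where $P_1,\dots,P_m$ are distinct distributions on $\cX\times\cY$ and the
weights $p_k>0$ sum to one. For $(X,Y)\sim P_k$, put
$\imath_k\eqtri-\log P_k(X|Y)$ and
\begin{gather*}
H_k\eqtri\Ex[\imath_k],\qquad V_k\eqtri\Var(\imath_k),\qquad
\kappa_k\eqtri\Ex[(\imath_k-H_k)^3],\\
h_k(y)\eqtri\Ex[\imath_k|Y=y],\qquad W_k\eqtri\Ex[\Var(\imath_k|Y)].
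\end{gather*}
Thus $V_k=W_k+\Var(h_k(Y))$. Also $W_k=0$ exactly when every
$P_k(\cdot|y)$ is uniform on its support.

Fix $\eps\in(0,1)$. All our asymptotic results assume the following.
\begin{enumerate}
\item[(A1)] $\Ex[\imath_k^3]<\infty$ for every $k$.
\item[(A2)] There is a number $H$ with
$\sum_{k:H_k<H}p_k<1-\eps<\sum_{k:H_k\le H}p_k$, and $V_k>0$ for every $k$
in $J\eqtri\{k:H_k=H\}$.
\end{enumerate}
Condition (A1) always holds if $\cX$ is finite. The number $H$ exists for
all but at most $m-1$ values of $\eps$.

Let $\phi_v$ be the centered normal density with variance $v$. Define $a$
as the unique solution of
\begin{align}
\sum_{k:H_k<H}p_k+\sum_{k\in J}p_k\Phi\big(a/\sqrt{V_k}\big)=1-\eps.
\label{eq:a}
\end{align}
Set $\theta_k\eqtri1$ if $W_k>0$ and $\theta_k\eqtri0$ otherwise, and let
\begin{align}
\gamma_k\eqtri p_k\phi_{V_k}(a),\qquad
\gamma\eqtri\sum_{k\in J}\gamma_k,\qquad
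\theta\eqtri\frac1\gamma\sum_{k\in J}\gamma_k\theta_k.
\end{align}

\begin{theorem}\label{thm:third}
Under (A1) and (A2),
\begin{align}
H_\alpha^\eps(X^n|Y^n)=nH+a\sqrt n-\frac12\Big(\theta+\frac1\rho\Big)\log n+O(1).
\label{eq:third}
\end{align}
\end{theorem}

Theorem \ref{thm:third} is proved in Appendix \ref{app:third}.

\begin{remark}
For an i.i.d.~source, the coefficient of $\log n$ is $-1/(2(1-\alpha))$ if
$W_1>0$, and $-\alpha/(2(1-\alpha))$ if $W_1=0$. The second case occurs,
for example, when a uniform bit is observed through an erasure channel.
Mix that source with a uniform bit observed through a binary symmetric
channel with the same conditional entropy. Then $0<\theta<1$, and $\theta$
varies with $\eps$ unless $V_1=V_2$.
\end{remark}

For the constant term we need one more condition. We call $P_k$
\emph{conditionally nonlattice} if there is no $\omega>0$ such that
\[
\log\frac{P_k(x,y)}{P_k(x',y)}\in\omega\mathbb Z
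\quad\text{whenever }P_k(x,y)P_k(x',y)>0.
\]
For binary $X$, it suffices that two values of $y$ give finite nonzero
posterior log-odds with irrational ratio. The condition implies that
$W_k>0$ and that $\imath_k$ is a nonlattice random variable.

Let $\cK(k)$ be the class of indices $l$ such that $P_l$ has the same
$Y$-marginal as $P_k$, and put $w_k\eqtri p_k/\sum_{l\in\cK(k)}p_l$. Draw
$K$ with $\Pr\{K=k\}=p_k$. Given the class $\cK(K)$, let
$(U_k)_{k\in J\cap\cK(K)}$ be a centered Gaussian vector with the same
covariance matrix as $(h_k(Y))_{k\in J\cap\cK(K)}$, where $Y$ has the
marginal of that class. Define
\begin{align}
g\eqtri\sum_{k\in J\cap\cK(K)}w_k\,\phi_{W_k}(a-U_k),\qquad
\eta\eqtri\Ex[g\log g],
\label{eq:g}
\end{align}
with $0\log0=0$. Since $\Ex[\phi_{W_k}(a-U_k)\mid\cK(K)]=\phi_{V_k}(a)$
for $k\in J\cap\cK(K)$, we have $\Ex[g]=\gamma$. Finally, let
\begin{align}
b_0\eqtri\frac1\gamma\sum_{k\in J}\gamma_k
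\left[\frac{\kappa_k}{6V_k}\Big(\frac{a^2}{V_k}-1\Big)-\log w_k\right],
\qquad b\eqtri b_0+\frac\eta\gamma.
\label{eq:b}
\end{align}

\begin{theorem}\label{thm:const}
Assume (A1) and (A2), and let $P_k$ be conditionally nonlattice for every
$k\in J$. Then
\begin{align}
H_\alpha^\eps(X^n|Y^n)=nH+a\sqrt n-\frac{\log n}{2(1-\alpha)}
+b+\frac{\alpha\log\gamma-\log(1-\alpha)}{1-\alpha}+o(1).
\label{eq:const}
\end{align}
\end{theorem}

The constants take a closed form for i.i.d.~sources, and more generally
for mixtures with distinct conditional entropies as in \cite{Kuzuoka}.

\begin{corollary}\label{cor:explicit}
In Theorem \ref{thm:const}, suppose that $J=\{i\}$, and define $z$ by
$\sum_{k:H_k<H_i}p_k+p_i\Phi(z)=1-\eps$. Then
\begin{align}
a=z\sqrt{V_i},\qquad
\gamma=\frac{p_ie^{-z^2/2}}{\sqrt{2\pi V_i}},\qquad
b=\frac{(\kappa_i-3W_i)(z^2-1)}{6V_i}-\frac12\log(2\pi eW_i).
\end{align}
\end{corollary}

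Theorem \ref{thm:const} and Corollary \ref{cor:explicit} are proved in
Appendix \ref{app:const}.

\section{Guessing}\label{sec:guess}
A strategy attaches to each $y$ a list of distinct symbols and a sequence
of stopping probabilities. After seeing $y$, the guesser goes through the
list. Before each question the guesser gives up with the prescribed
probability, and also gives up if the list runs out.

Let $\sigma_y(x)$ be the position of $x$ in the list. Let $Q(x,y)$ be the
probability that $(X,Y)=(x,y)$ and that $x$ is asked. The error
probability is $1-\sum_{x,y}Q(x,y)$, and the cost is
$\sum_{x,y}Q(x,y)\sigma_y(x)^\rho$. We write $C_\rho^\eps(X|Y)$ for the
infimum of the cost over strategies with error probability at most $\eps$.
For finite $\cX$ this is the model of \cite{Kuzuoka}.

Let $G(x|y)$ be the position of $x$ when the support of
$P_{X|Y}(\cdot|y)$ is listed in nonincreasing order of probability. Put
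$G\eqtri G(X|Y)$ and
\begin{align}
N(\eps)\eqtri\min\{L\in\mathbb N:\Pr\{G\le L\}\ge1-\eps\}.
\end{align}
This is finite whenever $\eps>0$ or $\cX$ is finite.

\begin{theorem}\label{thm:oneshot}
(a) Let $\eps,\delta\ge0$ satisfy $\eps+\delta<1$ and
$N(\eps+\delta)<\infty$. Then
\begin{align}
C_\rho^\eps(X|Y)\ge
\left(1+\min\Big\{\log N(\eps+\delta),\ \frac1\rho\log\frac1\delta\Big\}\right)^{-\rho}
\exp\{\rho H_\alpha^{\eps+\delta}(X|Y)\}.
\label{eq:oneshot}
\end{align}
(b) For every $\rho>0$ and $\eps\in[0,1)$, there are finite-alphabet
sources, depending on $\delta$, such that
\[
C_\rho^\eps(X|Y)=(1+o(1))\Big(\frac1\rho\log\frac1\delta\Big)^{-\rho}
\exp\{\rho H_\alpha^{\eps+\delta}(X|Y)\}\qquad(\delta\downarrow0).
\]
\end{theorem}

The proof is in Appendix \ref{app:oneshot}. Since $N(\eps)\le|\cX|$, the
case $\delta=0$ contains the converse in \eqref{eq:kuz}. For $\delta>0$,
the loss in \eqref{eq:oneshot} is bounded uniformly over all sources.

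For mixtures we can evaluate the cost itself.

\begin{theorem}\label{thm:guess}
(a) Under (A1) and (A2), $\rho^{-1}\log C_\rho^\eps(X^n|Y^n)$ equals the
right-hand side of \eqref{eq:third}.

(b) Under the assumptions of Theorem \ref{thm:const},
\begin{align}
C_\rho^\eps(X^n|Y^n)=(1+o(1))\,\frac\gamma\rho\,n^{-(1+\rho)/2}
\exp\{\rho(nH+a\sqrt n+b)\}.
\label{eq:guessconst}
\end{align}
Consequently,
\begin{align}
\lim_{n\to\infty}
\frac{C_\rho^\eps(X^n|Y^n)}{\exp\{\rho H_\alpha^\eps(X^n|Y^n)\}}
=\frac{\rho^\rho}{(1+\rho)^{1+\rho}}.
\label{eq:ratio}
\end{align}
\end{theorem}

Parts (a) and (b) are proved in Appendices \ref{app:third} and
\ref{app:const}. For $\rho=1$, part (b) says that the optimal cost is
asymptotically one quarter of $\exp\{H_{1/2}^\eps(X^n|Y^n)\}$.

\section{Source Coding}\label{sec:coding}
Let $Y$ be known to both the encoder and the decoder. A fixed-length code
with $L$ codewords reproduces at most $L$ symbols for each $y$, and any
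$L$ symbols can be chosen. Hence $N(\eps)$ is the least code size with
error probability at most $\eps$. We write $N_n(\eps)$ for its value for
the source \eqref{eq:mix}.

\begin{theorem}\label{thm:fixed}
(a) Under (A1) and (A2),
$\log N_n(\eps)=nH+a\sqrt n-\frac\theta2\log n+O(1)$.

(b) Under the assumptions of Theorem \ref{thm:const},
$\log N_n(\eps)=nH+a\sqrt n-\frac12\log n+b+o(1)$.
\end{theorem}

The two parts are proved in Appendices \ref{app:third} and
\ref{app:const}. For $m=1$, part (a) with $W_1>0$ agrees with \cite{GK},
and part (b) with $|\cY|=1$ is Strassen's formula \cite{Strassen}.

Now consider variable-length codes that are binary and prefix-free for
each $y$, with stochastic encoders allowed. Following Campbell
\cite{Campbell}, let $M_\rho^\eps(X|Y)$ be the infimum of
$\Ex[2^{\rho\cdot\text{length}}]$ over such codes with error probability at
most $\eps$. Kuzuoka \cite[Theorems 6 and 7]{Kuzuoka} proved that
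\[
r^\eps(X|Y)\le M_\rho^\eps(X|Y)\le4^\rho\, r^\eps(X|Y)+2^\rho\eps.
\]
Under (A2) we have $H>0$, because $\imath_k\ge0$ and $V_k>0$ for $k\in J$.
So $r^\eps(X^n|Y^n)\to\infty$, and Theorem \ref{thm:third} gives the
following.

\begin{corollary}\label{cor:campbell}
Under (A1) and (A2), $\rho^{-1}\log M_\rho^\eps(X^n|Y^n)$ equals the
right-hand side of \eqref{eq:third}. In particular, it is smaller than
$\log N_n(\eps)$ by $(2\rho)^{-1}\log n+O(1)$.
\end{corollary}

\section{Concluding Remarks}\label{sec:concl}
We have determined the conditional smooth R\'enyi entropy and the
logarithm of the optimal guessing cost up to $O(1)$ for mixtures
satisfying (A1) and (A2), and up to $o(1)$ in the conditionally nonlattice
case.

Some cases remain open. For lattice sources we do not identify the bounded
term, which we expect to oscillate with $n$ in general. We also do not
identify the constant term in Corollary \ref{cor:campbell}, where integer
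codeword lengths matter. Finally, (A2) excludes the finitely many values
of $\eps$ at which the first-order rate jumps, as well as components in
$J$ with $V_k=0$.

\appendices
\section{Proof of Theorem \ref{thm:oneshot}}\label{app:oneshot}
The lemmas of this appendix hold for every source and are also used
later. We omit $(X|Y)$ from the notation.

\subsection{Lemmas}
Let $Q^\eps$ equal $P_{XY}$ on $\{G<N(\eps)\}$, a constant multiple of
$P_{XY}$ on $\{G=N(\eps)\}$, and zero elsewhere. The multiple is chosen so
that the total mass is $1-\eps$. If $N(\eps)=\infty$, put $Q^\eps=P_{XY}$.

\begin{lemma}\label{lem:cutoff}
For $s>0$ and $\eps\in[0,1)$,
\begin{align}
C_s^\eps=\sum_{x,y}Q^\eps(x,y)G(x|y)^s=\int_\eps^1N(\xi)^s\,d\xi.
\label{eq:cutoff}
\end{align}
Moreover, $C_\rho^\eps\le r^\eps$.
\end{lemma}

\begin{IEEEproof}
Take any $Q\in\cB^\eps(P_{XY})$ and any lists $\sigma$ that cover its
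support. The definition of $G$ gives
$Q\{\sigma^s\le t\}\le\Pr\{G^s\le t\}$ for all $t\ge0$. Hence
\begin{align}
\sum_{x,y}Q(x,y)\sigma_y(x)^s=\int_0^\infty Q\{\sigma^s>t\}\,dt
\ge\int_0^\infty\big(1-\eps-\Pr\{G^s\le t\}\big)_+dt
=\int_\eps^1N(\xi)^s\,d\xi.
\label{eq:layer}
\end{align}
The last step holds because $N(\xi)^s>t$ if and only if
$\xi<1-\Pr\{G^s\le t\}$. Equality holds in \eqref{eq:layer} for
$Q=Q^\eps$ and $\sigma=G$. This pair comes from the strategy that asks the
first $N(\eps)-1$ questions, asks the next one with a suitable
probability, and then gives up. This proves \eqref{eq:cutoff}.

The second claim is \cite[Theorem 4]{Kuzuoka}, and the argument works for
countable $\cX$. List the support of $Q(\cdot,y)$ in nonincreasing order.
Then $\sigma_y(x)\le Q(x,y)^{-\alpha}\sum_{x'}Q(x',y)^\alpha$. Since
$1-\rho\alpha=\alpha$, the left-hand side of \eqref{eq:layer} with
$s=\rho$ is at most $r(Q)$.
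\end{IEEEproof}

\begin{lemma}\label{lem:holder}
If $N=N(\eps)<\infty$ and $c_1,\dots,c_N>0$, then
\begin{align}
r^\eps\le\Big(\sum_{i=1}^Nc_i^{-1/\rho}\Big)^\rho
\sum_{x,y}Q^\eps(x,y)\,c_{G(x|y)}.
\label{eq:holder}
\end{align}
In particular,
\begin{align}
r^\eps\le\big(N^\beta/\beta\big)^\rho\,C_\beta^\eps.
\label{eq:holder2}
\end{align}
\end{lemma}

\begin{IEEEproof}
For $q_i\ge0$, H\"older's inequality gives
$\sum_iq_i^\alpha\le(\sum_iq_ic_i)^\alpha(\sum_ic_i^{-1/\rho})^\beta$.
Apply this to $Q^\eps(\cdot,y)$, raise to the power $1/\alpha$, and sum
over $y$. For \eqref{eq:holder2}, take $c_i=i^\beta$ and use
$\sum_{i\le N}i^{-\alpha}\le N^\beta/\beta$ together with
\eqref{eq:cutoff}.
\end{IEEEproof}

The next lemma is a linearized form of Koga's formula \cite{Koga}.

\begin{lemma}\label{lem:linear}
Let $P$ be a distribution on a countable set, $0\le Q\le P$, $\tau>0$, and
$A=\{x:P(x)\ge\tau\}$. Then
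\[
\sum_xQ(x)^\alpha\ge\sum_{x\in A}P(x)^\alpha
+\tau^{-\beta}\Big(\sum_xQ(x)-P(A)\Big).
\]
\end{lemma}

\begin{IEEEproof}
On $A$ we have $Q^\alpha\ge QP^{-\beta}\ge P^\alpha-(P-Q)\tau^{-\beta}$.
Off $A$ we have $Q^\alpha\ge Q\tau^{-\beta}$. Now sum over $x$.
\end{IEEEproof}

\subsection{Proof of Theorem \ref{thm:oneshot}}
(a) Put $N=N(\eps+\delta)$ and $c_i=i^\rho+\delta N^\rho$. Since $N(\cdot)$
is nonincreasing, \eqref{eq:cutoff} gives
\[
C_\rho^\eps\ge C_\rho^{\eps+\delta}+\delta N^\rho
\ge\sum_{x,y}Q^{\eps+\delta}(x,y)\,c_{G(x|y)}.
\]
We have $\sum_{i\le N}c_i^{-1/\rho}\le\sum_{i\le N}1/i\le1+\log N$. If
$\delta>0$, we also have
\[
\sum_{i\le N}c_i^{-1/\rho}\le\int_0^N\frac{dt}{\max\{t,\delta^{1/\rho}N\}}
=1+\frac1\rho\log\frac1\delta.
\]
Apply \eqref{eq:holder} with $\eps+\delta$ in place of $\eps$.

(b) Let $|\cY|=1$ and $L=\lceil\delta^{-1/\rho}\rceil$. Put
$P(i)=c\,i^{-1-\rho}$ for $1\le i\le L$, with $c$ chosen so that these
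masses sum to $1-\eps$. Note that $c$ is bounded away from zero as
$\delta\downarrow0$. Spread the remaining mass over finitely many symbols,
each of probability less than $P(L)$. By \eqref{eq:cutoff},
$C_\rho^\eps=c\sum_{i\le L}1/i=(1+o(1))\,c\log L$.

Let $L'=\lfloor\zeta L\rfloor$, where $\zeta>0$ is a sufficiently small
constant. For all small $\delta$,
\[
\sum_{L'<i\le L}P(i)\ge\frac c\rho\big[(L'+1)^{-\rho}-(L+1)^{-\rho}\big]\ge\delta.
\]
So every $Q\in\cB^{\eps+\delta}(P)$ has mass at least
$\sum_{i\le L'}P(i)$. Lemma \ref{lem:linear} with $\tau=P(L')$ then gives
\[
r^{\eps+\delta}\ge c\Big(\sum_{i\le L'}\frac1i\Big)^{1+\rho}
=(1+o(1))\,c\,(\log L)^{1+\rho}.
\]
Thus $C_\rho^\eps/r^{\eps+\delta}\le(1+o(1))(\rho^{-1}\log(1/\delta))^{-\rho}$.
Part (a) gives the reverse inequality.\qed

\section{Proof of Theorems \ref{thm:third}, \ref{thm:guess}(a), and
\ref{thm:fixed}(a)}\label{app:third}
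From now on $x$ and $y$ denote sequences of length $n$, unless stated
otherwise. For any source, the variable $S\eqtri-\log P_{X|Y}(X|Y)$
satisfies
\begin{align}
G\le e^S,\qquad \Pr\{G\le L,\ S>t\mid Y=y\}\le Le^{-t}.
\label{eq:basic}
\end{align}
We write $S_k$ and $G_k$ for $S$ and $G$ of the source $P_k^n$.

We use the Berry--Esseen theorem \cite[Sec.~XVI.5]{Feller}: for
i.i.d.~summands with positive variance and finite third absolute moment,
the distribution function of the standardized sum is uniformly within
$O(n^{-1/2})$ of $\Phi$. In particular, the sum lies in any given unit
interval with probability $O(n^{-1/2})$, uniformly in the interval.

\subsection{Lemmas}
\begin{lemma}\label{lem:conc}
If $W_k>0$, there are a constant $B$ and sets $\cE_{k,n}\subset\cY^n$ such
that $P_k^n\{Y^n\notin\cE_{k,n}\}$ is exponentially small and
\[
P_k^n\{t<S_k\le t+1\mid Y^n=y\}\le B/\sqrt n
\qquad(y\in\cE_{k,n},\ t\in\mathbb R).
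\]
\end{lemma}

\begin{IEEEproof}
Choose a letter $y_0$ of probability $p>0$ with
$\Var(\imath_k|Y=y_0)>0$. Let $\cE_{k,n}$ consist of the sequences of
positive probability that contain $y_0$ at least $np/2$ times. Hoeffding's
inequality gives the first claim.

Given such a sequence, $S_k$ is a sum of independent terms. The terms at
the positions of $y_0$ are i.i.d.~with positive variance and finite third
moment. Apply the Berry--Esseen theorem to their sum, conditionally on the
other terms.
\end{IEEEproof}

\begin{lemma}\label{lem:BE}
If $V_k>0$, then, uniformly in $\ell\in\mathbb R$,
\[
P_k^n\{\log G_k\le\ell\}
=\Phi\left(\frac{\ell+\frac{\theta_k}2\log n-nH_k}{\sqrt{nV_k}}\right)+O(n^{-1/2}).
\]
\end{lemma}

\begin{IEEEproof}
Suppose that $W_k>0$. For $y\in\cE_{k,n}$, the number of $x$ with
$S_k\le t$ is
\[
\Ex[e^{S_k};S_k\le t\mid Y^n=y]\le\sum_{j\ge0}e^{t-j}\frac B{\sqrt n}
\le\frac{2Be^t}{\sqrt n}.
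\]
So $G_k\le2Be^{S_k}/\sqrt n$ when $Y^n\in\cE_{k,n}$. With
$t=\ell+\frac12\log n$, this and \eqref{eq:basic} give
\[
P_k^n\{S_k\le t-\log2B\}-P_k^n\{Y^n\notin\cE_{k,n}\}
\le P_k^n\{\log G_k\le\ell\}\le P_k^n\{S_k\le t\}+n^{-1/2}.
\]
The Berry--Esseen theorem for $S_k$ proves the claim.

Suppose that $W_k=0$. Given $Y^n$, the variable $S_k$ is constant and
$G_k$ is uniform on $\{1,\dots,e^{S_k}\}$. Hence
\[
0\le P_k^n\{\log G_k\le\ell\}-P_k^n\{S_k\le\ell\}
\le\Ex[e^{\ell-S_k};S_k>\ell]
\le\sum_{j\ge0}e^{-j}P_k^n\{\ell+j<S_k\le\ell+j+1\}.
\]
The last sum is $O(n^{-1/2})$, and the Berry--Esseen theorem again proves
the claim.
\end{IEEEproof}

\subsection{Proof of the Theorems}
Let $G$ refer to the mixture. For real $L>0$,
\begin{align}
\sum_kp_kP_k^n\{G_k\le L/m\}\le\Pr\{G\le L\}\le\sum_kp_kP_k^n\{G_k\le L\}.
\label{eq:sandwich}
\end{align}
The upper bound holds because $G_k$ is the optimal order for $P_k^n$. The
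lower bound holds because, for each $y$, the union over $k$ of the sets
$\{x:G_k(x|y)\le L/m\}$ has at most $L$ elements.

Let $|\ell-nH|\le n^{2/3}$. By \eqref{eq:basic} and Chebyshev's
inequality,
\begin{align*}
P_k^n\{\log G_k>\ell\}&\le P_k^n\{S_k>\ell\}=O(1/n)&&\text{if }H_k<H,\\
P_k^n\{\log G_k\le\ell\}&\le P_k^n\{S_k\le\ell+\log n\}+1/n=O(1/n)&&\text{if }H_k>H.
\end{align*}
For $k\in J$ we use Lemma \ref{lem:BE}, in which a shift of $\ell$ by
$\log m$ changes the right-hand side by $O(n^{-1/2})$.

Put $\ell_n\eqtri nH+a\sqrt n-\frac\theta2\log n$. From
\eqref{eq:sandwich} we get, uniformly in $|u|\le n^{1/4}$,
\begin{align*}
\Pr\{\log G\le\ell_n+u\}
&=\sum_{k:H_k<H}p_k+\sum_{k\in J}p_k
\Phi\left(\frac a{\sqrt{V_k}}+\frac{u+\frac12(\theta_k-\theta)\log n}{\sqrt{nV_k}}\right)
+O(n^{-1/2})\\
&=1-\eps+\frac{\gamma u+O(1)}{\sqrt n}.
\end{align*}
The second line follows from Taylor's formula, \eqref{eq:a}, and
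$\sum_{k\in J}\gamma_k(\theta_k-\theta)=0$.

Since $N_n(\xi)\le L$ if and only if $\Pr\{G\le L\}\ge1-\xi$, it follows
that
\begin{align}
\log N_n(\eps+t/\sqrt n)=\ell_n-t/\gamma+O(1)
\quad\text{uniformly in }|t|\le n^{1/5}.
\label{eq:quantile}
\end{align}
The case $t=0$ is Theorem \ref{thm:fixed}(a).

For fixed $s>0$, Lemma \ref{lem:cutoff} gives
\begin{align}
\frac{\sqrt n\,C_s^\eps(X^n|Y^n)}{N_n(\eps)^s}
=\int_0^{(1-\eps)\sqrt n}
\left[\frac{N_n(\eps+t/\sqrt n)}{N_n(\eps)}\right]^sdt.
\label{eq:integral}
\end{align}
For $t\le n^{1/5}$, the integrand lies between two positive constant
multiples of $e^{-st/\gamma}$, by \eqref{eq:quantile}. By monotonicity,
the rest of the integral is $O(\sqrt n\,e^{-sn^{1/5}/\gamma})=o(1)$.
Therefore
\[
\log C_s^\eps(X^n|Y^n)=s\ell_n-\tfrac12\log n+O(1).
\]
Taking $s=\rho$ proves Theorem \ref{thm:guess}(a).

Taking $s=\beta$ and using \eqref{eq:holder2} with $\beta\rho+\beta=\rho$,
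we get $\log r^\eps(X^n|Y^n)\le\rho\ell_n-\frac12\log n+O(1)$. The reverse
inequality follows from $r^\eps\ge C_\rho^\eps$. This proves Theorem
\ref{thm:third}.\qed

\section{Proof of Theorems \ref{thm:const}, \ref{thm:guess}(b), and
\ref{thm:fixed}(b)}\label{app:const}
We work under the assumptions of Theorem \ref{thm:const}, so $\theta=1$.
Two classical facts are needed.

The first is Esseen's expansion \cite[Sec.~XVI.4, Theorem 1]{Feller} for
nonlattice i.i.d.~summands with finite third absolute moment. For $k\in J$
it states that, uniformly in $t$,
\begin{align}
P_k^n\{S_k\le nH+t\sqrt{nV_k}\}
=\Phi(t)+\frac{\kappa_k(1-t^2)\phi_1(t)}{6V_k^{3/2}\sqrt n}+o(n^{-1/2}).
\label{eq:esseen}
\end{align}
The second is the existence of Selberg's functions \cite{Vaaler}. For every
bounded interval $I$, there are continuous integrable functions
$\psi_-\le1_I\le\psi_+$ with compactly supported Fourier transforms and
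with $\int(\psi_+-\psi_-)$ arbitrarily small.

\subsection{Lemmas}
We begin with a local limit theorem given the side-information.

\begin{lemma}\label{lem:llt}
Let $k\in J$, let $(t_n)$ be a real sequence, and let $I$ be a bounded
interval. Put $\zeta_n=(t_n-\sum_{j=1}^nh_k(Y_j))/\sqrt n$. Under $P_k^n$,
\[
\Ex\left|\sqrt n\,P_k^n\{S_k-t_n\in I\mid Y^n\}-|I|\,\phi_{W_k}(\zeta_n)\right|\to0.
\]
\end{lemma}

\begin{IEEEproof}
We drop the index $k$, and in this proof $y$ is a single letter. Let
$\chi_y$, $v(y)$, and $\tau(y)$ be the characteristic function, variance,
and third absolute moment of $\imath-h(y)$ given $Y=y$. By (A1),
$\Ex[\tau(Y)]<\infty$.

Taylor's formula gives $|\chi_y(t)-e^{-v(y)t^2/2}|\le\tau(y)|t|^3$, so
\[
\Big|\prod_j\chi_{Y_j}(t/\sqrt n)-\exp\Big\{-\frac{t^2}{2n}\sum_jv(Y_j)\Big\}\Big|
\le\frac{|t|^3}{n^{3/2}}\sum_j\tau(Y_j).
\]
By the law of large numbers, the product tends to $e^{-Wt^2/2}$ almost
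surely for each $t$.

The function $\mu(t)=\Ex|\chi_Y(t)|$ is continuous. The nonlattice
condition says that $\mu(t)<1$ for $t\ne0$. Since some letter of positive
probability has $v(y)>0$, we also have $\mu(t)\le1-c't^2$ near zero, for
some $c'>0$. Hence, for each $T$, there is $c>0$ with
$\mu(t)\le e^{-ct^2}$ on $[-T,T]$. By independence,
\begin{align}
\Ex\Big|\prod_j\chi_{Y_j}(t/\sqrt n)\Big|=\mu(t/\sqrt n)^n\le e^{-ct^2}
\qquad(|t|\le T\sqrt n).
\label{eq:dom}
\end{align}

Let $\psi$ be continuous and integrable, with
$\hat\psi(t)=\int\psi(u)e^{-itu}du$ supported in $[-T,T]$. By Fourier
inversion,
\[
\sqrt n\,\Ex[\psi(S-t_n)|Y^n]-\hat\psi(0)\phi_W(\zeta_n)
=\frac1{2\pi}\int e^{-it\zeta_n}
\Big[\hat\psi(t/\sqrt n)\prod_j\chi_{Y_j}(t/\sqrt n)-\hat\psi(0)e^{-Wt^2/2}\Big]dt.
\]
The expected modulus of the bracket tends to zero for each $t$. By
\eqref{eq:dom}, it is at most $\|\psi\|_1(e^{-ct^2}+e^{-Wt^2/2})$. So the
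left-hand side tends to zero in $L^1$. Apply this to $\psi_-$ and
$\psi_+$, and use that $\phi_W$ is bounded.
\end{IEEEproof}

Next we attach labels to the mixture. Let $K$ be the index of the
component that generates $(X^n,Y^n)$, and put
\[
\tilde X\eqtri(K,X^n),\qquad\tilde Y\eqtri(\cK(K),Y^n).
\]
Let $\tilde P$, $\tilde S$, and $\tilde G$ refer to this pair. For $k$ in
a class $\cK$ we have $\tilde P(k,x|\cK,y)=w_kP_k^n(x|y)$, and hence
$\tilde S=S_K-\log w_K$.

\begin{lemma}\label{lem:label}
There is an exponentially small sequence $\delta_n$ such that, for all
large $n$ and all $L$,
\[
|\Pr\{G\le L\}-\Pr\{\tilde G\le L\}|\le\delta_n,\qquad
r^\eps(X^n|Y^n)\ge r^{\eps+\delta_n}(\tilde X|\tilde Y).
\]
\end{lemma}

\begin{IEEEproof}
Let $\hat k(x,y)$ and $\hat\cK(y)$ be maximum likelihood estimates of $K$
and $\cK(K)$. Each one decides among finitely many distinct product
distributions. By the Bhattacharyya bound, the probability $\delta_n$ that
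at least one of them is wrong is exponentially small.

Let $P'(x,y)$ be the probability that $(X^n,Y^n)=(x,y)$ and both estimates
are right. Then $P'\le P_{X^nY^n}$, and $P'$ has mass $1-\delta_n$. The map
\[
(x,y)\mapsto\big((\hat k(x,y),x),(\hat\cK(y),y)\big)
\]
relabels $y$ injectively and, for each $y$, relabels $x$ injectively. It
sends $P'$ to a function bounded by $\tilde P$.

Sum the $\lfloor L\rfloor$ largest values of $P'(\cdot,y)$, and then sum
over $y$. Both $\Pr\{G\le L\}$ and $\Pr\{\tilde G\le L\}$ exceed the result
by an amount in $[0,\delta_n]$. This proves the first claim.

If $Q\in\cB^\eps(P_{X^nY^n})$, then $\min\{Q,P'\}$ has mass at least
$1-\eps-\delta_n$. Its image $\tilde Q$ under the map therefore lies in
$\cB^{\eps+\delta_n}(\tilde P)$, and $r(\tilde Q)\le r(Q)$. This proves the
second claim.
\end{IEEEproof}

Put $q_n\eqtri nH+a\sqrt n+b_0$. For a value $\tilde y=(\cK,y)$ of
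$\tilde Y$, define a measure on $\mathbb R$ and a number by
\begin{align}
\nu_{n,\tilde y}(A)&\eqtri\sqrt n\Pr\{\tilde S-q_n\in A\mid\tilde Y=\tilde y\}
=\sum_{k\in\cK}w_k\sqrt n\,P_k^n\{S_k-\log w_k-q_n\in A\mid Y^n=y\},
\label{eq:nu}\\
g_n(\tilde y)&\eqtri\sum_{k\in J\cap\cK}w_k\,
\phi_{W_k}\Big(a-\frac1{\sqrt n}\sum_{j=1}^n(h_k(y_j)-H)\Big).
\end{align}
The functions $g_n$ are uniformly bounded. By the multivariate central
limit theorem, $g_n(\tilde Y)$ converges in law to the variable $g$ of
\eqref{eq:g}.

\begin{lemma}\label{lem:local}
We have
\begin{align}
\Pr\{\tilde S\le q_n\}=1-\eps+o(n^{-1/2}).
\label{eq:qn}
\end{align}
Moreover, there are a constant $B$ and sets $\cF_n\subset\cE_n$ with
$\Pr\{\tilde Y\notin\cE_n\}=o(n^{-1/2})$ and $\Pr\{\tilde Y\in\cF_n\}\to1$
such that, for large $n$,
\begin{align}
\nu_{n,\tilde y}((t,t+1])\le B(1+|t|)
\qquad(\tilde y\in\cE_n,\ t\in\mathbb R),
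\label{eq:growth}
\end{align}
and, for every bounded interval $I$,
\begin{align}
\sup_{\tilde y\in\cF_n}\big|\nu_{n,\tilde y}(I)-g_n(\tilde y)|I|\big|\to0.
\label{eq:flat}
\end{align}
\end{lemma}

\begin{IEEEproof}
We have $\Pr\{\tilde S\le q_n\}=\sum_kp_kP_k^n\{S_k\le q_n+\log w_k\}$.
Use Chebyshev's inequality for $k\notin J$ and \eqref{eq:esseen} for
$k\in J$. By \eqref{eq:a}, the sum equals
\[
1-\eps+\frac1{\sqrt n}\sum_{k\in J}\gamma_k
\left[b_0+\log w_k+\frac{\kappa_k}{6V_k}\Big(1-\frac{a^2}{V_k}\Big)\right]+o(n^{-1/2}).
\]
The sum over $J$ vanishes by \eqref{eq:b}. This proves \eqref{eq:qn}.

Let $\cE_n$ consist of the pairs $(\cK,y)$ such that $y\in\cE_{k,n}$ for
all $k\in\cK\cap J$, and
\begin{align}
P_k^n\{|S_k-nH|\le n^{2/3}\mid Y^n=y\}\le n^{-3/4}
\qquad\text{for all }k\in\cK\setminus J.
\label{eq:far}
\end{align}
The Marcinkiewicz--Zygmund inequality gives
$\Ex|S_k-nH_k|^3=O(n^{3/2})$. So, for $k\notin J$, the event in
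\eqref{eq:far} has unconditional probability $O(n^{-3/2})$. All components
in a class have the same $Y$-marginal. Hence Markov's inequality and Lemma
\ref{lem:conc} give $\Pr\{\tilde Y\notin\cE_n\}=O(n^{-3/4})$.

On $\cE_n$ and for large $n$, the terms of \eqref{eq:nu} with $k\notin J$
give total mass at most $n^{-1/4}$ to $[-2\sqrt n,2\sqrt n]$. Together with
Lemma \ref{lem:conc}, this proves \eqref{eq:growth} for $|t|\le\sqrt n$.
For $|t|>\sqrt n$, \eqref{eq:growth} holds because the total mass of
$\nu_{n,\tilde y}$ is $\sqrt n$.

For $k\in J$, apply Lemma \ref{lem:llt} with $t_n=q_n+\log w_k$. Since
$\phi_{W_k}$ is Lipschitz, we obtain
$\nu_{n,\tilde Y}(I)-g_n(\tilde Y)|I|\to0$ in probability for each $I$. A
diagonal argument gives sets $\cF_n\subset\cE_n$, of probability tending to
one, such that \eqref{eq:flat} holds for all intervals with rational
endpoints. It extends to all bounded intervals by monotonicity, because
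$g_n$ is uniformly bounded.
\end{IEEEproof}

\subsection{Proof of the Theorems}
We abbreviate $\nu_{n,\tilde y}$ to $\nu$ and put
\[
F(v)\eqtri\sqrt n\big(\Pr\{\tilde S\le q_n+v\mid\tilde y\}
-\Pr\{\tilde S\le q_n\mid\tilde y\}\big).
\]
Call a sequence of points $\tilde y_n\in\cF_n$, with $n\to\infty$ along a
subsequence, \emph{regular} if $g_n(\tilde y_n)$ has a limit $g_0$. Along a
regular sequence, for every real $v$ and every $s>0$,
\begin{align}
F(v)\to g_0v,\qquad
\int_{(-\infty,v]}e^{st}\,\nu(dt)\to\frac{g_0e^{sv}}s.
\label{eq:limits}
\end{align}
Indeed, \eqref{eq:flat} handles bounded ranges of $t$, and
\eqref{eq:growth} bounds the tail of the integral.

Every sequence of points of $\cF_n$ has a regular subsequence. So an
asymptotic relation that holds along all regular sequences holds uniformly
on $\cF_n$.

\begin{IEEEproof}[Proof of Theorem \ref{thm:fixed}(b)]
Fix $u\in\mathbb R$, and put $L_n=e^{q_n+u}/\sqrt n$ and
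\[
D_n(\tilde y)\eqtri\sqrt n\big(\Pr\{\tilde G\le L_n\mid\tilde y\}
-\Pr\{\tilde S\le q_n\mid\tilde y\}\big).
\]
Given $\tilde y$, the symbols with $\tilde S\le q_n+v$ form an initial
segment of the order $\tilde G$. Their number is $L_ne^{-u}I(v)$, where
$I(v)\eqtri\int_{(-\infty,v]}e^t\nu(dt)$. Therefore
\begin{align}
I(v)\le e^u\ \Rightarrow\ D_n\ge F(v),\qquad\quad
I(v)\ge e^u\ \Rightarrow\ D_n\le F(v).
\label{eq:compare}
\end{align}
In addition, \eqref{eq:basic} gives
\begin{align}
D_n\le F(v)+e^{u-v}\qquad\text{for all }v.
\label{eq:Dupper}
\end{align}

Consider a regular sequence. If $g_0>0$, use \eqref{eq:limits} and
\eqref{eq:compare} with $v$ slightly below and slightly above
$u-\log g_0$. This gives $D_n\to g_0(u-\log g_0)$. If $g_0=0$, then
\eqref{eq:compare} with $v=0$ gives $D_n\ge0$ eventually, and
\eqref{eq:Dupper} gives $\limsup D_n\le e^{u-v}$ for every $v$. So
$D_n\to0$. Hence $D_n-g_n(u-\log g_n)\to0$ uniformly on $\cF_n$.

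On $\cE_n$, the function $D_n$ is bounded by a constant. The upper bound
is \eqref{eq:Dupper} with $v=0$. For the lower bound, \eqref{eq:growth}
provides a fixed $v<0$ with $I(v)\le e^u$ throughout $\cE_n$, and it also
bounds $|F(v)|$. Off $\cE_n$ we have $|D_n|\le\sqrt n$, which contributes
$o(1)$ to the expectation. It follows that
\[
\Ex[D_n(\tilde Y)]\to\Ex[g(u-\log g)]=\gamma u-\eta.
\]
By \eqref{eq:qn} and Lemma \ref{lem:label},
\[
\Pr\{G\le e^{q_n+u}/\sqrt n\}=1-\eps+\frac{\gamma u-\eta+o(1)}{\sqrt n}.
\]
This holds for every $u$. Hence, for every fixed $t$,
\begin{align}
\log N_n(\eps+t/\sqrt n)=q_n-\frac12\log n+\frac{\eta-t}\gamma+o(1).
\label{eq:quantile2}
\end{align}
The case $t=0$ is the claim.
\end{IEEEproof}

\begin{IEEEproof}[Proof of \eqref{eq:guessconst}]
By \eqref{eq:quantile2}, the integrand in \eqref{eq:integral} tends to
$e^{-st/\gamma}$. The bounds stated after \eqref{eq:integral} allow
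dominated convergence. So, for every $s>0$,
\begin{align}
C_s^\eps(X^n|Y^n)=(1+o(1))\frac{\gamma N_n(\eps)^s}{s\sqrt n}.
\label{eq:moments}
\end{align}
Take $s=\rho$ and apply Theorem \ref{thm:fixed}(b).
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:const} and \eqref{eq:ratio}]
We show that
\begin{align}
r^\eps(X^n|Y^n)=(1+o(1))\frac{\gamma N_n(\eps)^\rho}{\beta^{1+\rho}\sqrt n}.
\label{eq:goal}
\end{align}
With Theorem \ref{thm:fixed}(b), this gives \eqref{eq:const}. With
\eqref{eq:moments}, it gives \eqref{eq:ratio}, because
$\beta^{1+\rho}/\rho=\rho^\rho/(1+\rho)^{1+\rho}$.

The upper bound in \eqref{eq:goal} follows from \eqref{eq:holder2} and
\eqref{eq:moments} with $s=\beta$.

For the lower bound, by Lemma \ref{lem:label} it suffices to bound
$r(Q_n)$ for an arbitrary sequence $Q_n\in\cB^{\eps+\delta_n}(\tilde P)$
with $r(Q_n)<\infty$. Write
$Q_n(\tilde x|\tilde y)=Q_n(\tilde x,\tilde y)/\tilde P(\tilde y)$, and put
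\[
Z_n(\tilde y)\eqtri\sqrt n\,e^{-\beta q_n}\sum_{\tilde x}Q_n(\tilde x|\tilde y)^\alpha,
\qquad
\Delta_n(\tilde y)\eqtri\sqrt n\Big(\sum_{\tilde x}Q_n(\tilde x|\tilde y)
-\Pr\{\tilde S\le q_n\mid\tilde y\}\Big).
\]
Then
\begin{align}
r(Q_n)=n^{-(1+\rho)/2}e^{\rho q_n}\,\Ex[Z_n^{1+\rho}],\qquad
\Ex[\Delta_n]\ge-o(1),
\label{eq:rZ}
\end{align}
where the inequality follows from \eqref{eq:qn}. Lemma \ref{lem:linear}
with $\tau=e^{-q_n-v}$ gives, for every $\tilde y$ and every $v$,
\begin{align}
Z_n\ge\int_{(-\infty,v]}e^{\beta t}\nu(dt)+e^{\beta v}\big(\Delta_n-F(v)\big).
\label{eq:Zlower}
\end{align}

We handle the constraint on $\Ex[\Delta_n]$ with a Lagrange multiplier. Set
\[
u=\eta/\gamma,\qquad\Lambda=\beta^{-1-\rho}e^{\rho u},\qquad
T_n=Z_n^{1+\rho}-\rho\Lambda\Delta_n,\qquad
f(t)=\Lambda t-\rho\Lambda t(u-\log t),
\]
with $f(0)=0$. Taking $v=0$ in \eqref{eq:Zlower} gives $\Delta_n\le Z_n$.
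So $T_n\ge\min_{t\ge0}(t^{1+\rho}-\rho\Lambda t)$, which is a finite
constant, for every $\tilde y$.

We claim that $\liminf T_n\ge f(g_0)$ along every regular sequence.
Suppose first that $g_0>0$. Take $v=u-\log g_0$ and
$z_0=g_0e^{\beta v}/\beta$. Since $\beta(1+\rho)=\rho$, we have
\[
z_0^{1+\rho}=\Lambda g_0,\qquad(1+\rho)z_0^\rho e^{\beta v}=\rho\Lambda.
\]
By \eqref{eq:limits} and \eqref{eq:Zlower},
$Z_n-z_0\ge e^{\beta v}(\Delta_n-g_0v)-o(1)$. Convexity now gives
\[
Z_n^{1+\rho}\ge z_0^{1+\rho}+(1+\rho)z_0^\rho(Z_n-z_0)
\ge\Lambda g_0+\rho\Lambda(\Delta_n-g_0v)-o(1),
\]
which is the claim.

Suppose next that $g_0=0$. Then \eqref{eq:limits} and \eqref{eq:Zlower}
give $\Delta_n\le e^{-\beta v}Z_n+o(1)$ for every $v$. Hence
\[
\liminf T_n\ge\min_{t\ge0}\big(t^{1+\rho}-\rho\Lambda e^{-\beta v}t\big).
\]
The right-hand side tends to $0=f(0)$ as $v\to\infty$, so the claim holds
in this case too.

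Thus $T_n\ge f(g_n)-o(1)$ uniformly on $\cF_n$. Off $\cF_n$, the function
$T_n-f(g_n)$ is bounded below by a constant. Therefore
\[
\liminf_{n\to\infty}\Ex[T_n]\ge\Ex[f(g)]
=\Lambda\gamma-\rho\Lambda(\gamma u-\eta)=\Lambda\gamma.
\]
By \eqref{eq:rZ}, $\Ex[Z_n^{1+\rho}]\ge\Lambda\gamma-o(1)$, and so
\[
r(Q_n)\ge(1-o(1))\frac{\gamma}{\beta^{1+\rho}\sqrt n}
\Big(\frac{e^{q_n+u}}{\sqrt n}\Big)^\rho.
\]
By \eqref{eq:quantile2}, $e^{q_n+u}/\sqrt n=(1+o(1))N_n(\eps)$. This proves
\eqref{eq:goal}.
\end{IEEEproof}

\subsection{Proof of Corollary \ref{cor:explicit}}
The values of $a$ and $\gamma$ follow from their definitions. We have
$g=w_i\phi_{W_i}(a-U_i)$ if $i\in\cK(K)$, and $g=0$ otherwise. Here $U_i$
has variance $V_i-W_i$.

Under the probability measure with density $g/\gamma$, the variable
$a-U_i$ is Gaussian with mean $aW_i/V_i$ and variance $W_i(V_i-W_i)/V_i$.
Hence
\[
\frac\eta\gamma=\log w_i-\frac12\log(2\pi W_i)-\frac{z^2W_i+V_i-W_i}{2V_i}.
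\]
Adding $b_0=\kappa_i(z^2-1)/(6V_i)-\log w_i$ gives the stated value of
$b$.\qed

\begin{thebibliography}{99}
\bibitem{Massey} J.~L. Massey, ``Guessing and entropy,'' in \emph{Proc.
IEEE Int. Symp. Inf. Theory}, 1994, p.~204.
\bibitem{Arikan} E.~Arikan, ``An inequality on guessing and its application
to sequential decoding,'' \emph{IEEE Trans. Inf. Theory}, vol.~42, no.~1,
pp.~99--105, 1996.
\bibitem{Kuzuoka} S.~Kuzuoka, ``On the conditional smooth R\'enyi entropy
and its applications in guessing and source coding,'' \emph{IEEE Trans.
Inf. Theory}, vol.~66, no.~3, pp.~1674--1690, 2020. Theorem numbers refer
to arXiv:1810.09070 (Oct. 2018).
\bibitem{SakaiTan} Y.~Sakai and V.~Y.~F. Tan, ``Asymptotic expansions of
smooth R\'enyi entropies and their applications,'' arXiv:2003.05545, 2020.
Journal version: ``On smooth R\'enyi entropies: A novel information
measure, one-shot coding theorems, and asymptotic expansions,'' \emph{IEEE
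Trans. Inf. Theory}, vol.~68, 2022.
\bibitem{SaitoJoudeh} S.~Saito and H.~Joudeh, ``Soft guessing under
logarithmic loss allowing errors and variable-length source coding,''
arXiv:2510.09015, 2025.
\bibitem{RennerWolf} R.~Renner and S.~Wolf, ``Simple and tight bounds for
information reconciliation and privacy amplification,'' in \emph{Proc.
ASIACRYPT}, 2005, pp.~199--216.
\bibitem{Koga} H.~Koga, ``Characterization of the smooth R\'enyi entropy
using majorization,'' in \emph{Proc. IEEE Inf. Theory Workshop}, 2013.
\bibitem{SasonVerdu} I.~Sason and S.~Verd\'u, ``Improved bounds on lossless
source coding and guessing moments via R\'enyi measures,'' \emph{IEEE
Trans. Inf. Theory}, vol.~64, no.~6, pp.~4323--4346, 2018.
\bibitem{Strassen} V.~Strassen, ``Asymptotische Absch\"atzungen in Shannons
Informationstheorie,'' in \emph{Trans. Third Prague Conf. Inf. Theory},
1962, pp.~689--723.
\bibitem{GK} L.~Gavalakis and I.~Kontoyiannis, ``Fundamental limits of
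lossless data compression with side information,'' arXiv:1912.05734, 2019.
\bibitem{Hayashi} M.~Hayashi, ``Semi-finite length analysis for information
theoretic tasks,'' arXiv:1811.00262, 2018.
\bibitem{NomuraHan} R.~Nomura and T.~S. Han, ``Second-order resolvability,
intrinsic randomness, and fixed-length source coding for mixed sources:
Information spectrum approach,'' arXiv:1106.1879, 2011.
\bibitem{KPV} V.~Kostina, Y.~Polyanskiy, and S.~Verd\'u, ``Variable-length
compression allowing errors,'' \emph{IEEE Trans. Inf. Theory}, vol.~61,
no.~8, pp.~4316--4330, 2015.
\bibitem{PPV} Y.~Polyanskiy, H.~V. Poor, and S.~Verd\'u, ``Channel coding
rate in the finite blocklength regime,'' \emph{IEEE Trans. Inf. Theory},
vol.~56, no.~5, pp.~2307--2359, 2010.
\bibitem{Stone} C.~Stone, ``A local limit theorem for nonlattice
multi-dimensional distribution functions,'' \emph{Ann. Math. Statist.},
vol.~36, pp.~546--551, 1965.
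\bibitem{Campbell} L.~L. Campbell, ``A coding theorem and R\'enyi's
entropy,'' \emph{Inf. Control}, vol.~8, pp.~423--429, 1965.
\bibitem{Feller} W.~Feller, \emph{An Introduction to Probability Theory and
Its Applications}, vol.~II, 2nd~ed. Wiley, 1971.
\bibitem{Vaaler} J.~D. Vaaler, ``Some extremal functions in Fourier
analysis,'' \emph{Bull. Amer. Math. Soc.}, vol.~12, pp.~183--216, 1985.
\end{thebibliography}

\end{document}
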